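\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,mathpartir}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\hole}{\Box}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}\,}
\newcommand{\halt}{\mathsf{halt}}
\newcommand{\stp}{\mathsf{stop}}
\newcommand{\fail}{\mathsf{fail}}
\newcommand{\pas}{\mathsf{pas}}
\newcommand{\act}{\mathsf{act}}
\newcommand{\clo}[2]{#1\langle #2\rangle}
\newcommand{\wrap}[2]{\lfloor #1\rfloor_{#2}}
\newcommand{\R}{\mathrel{\mathcal{R}}}
\newcommand{\Rm}[1]{\mathrel{\mathcal{R}^{#1}}}
\newcommand{\B}{\mathrel{\mathcal{B}}}
\newcommand{\conv}{{\Downarrow}}
\newcommand{\rn}[1]{\textsf{#1}}
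\newcommand{\val}{\mathsf{val}}
\newcommand{\ctx}{\mathsf{ctx}}
\newcommand{\prg}{\mathsf{prg}}

\begin{document}

\title[Complete normal-form bisimulation up to context]{Complete Normal-Form Bisimulation up to Context for the Call-by-Value $\lambda$-Calculus and Abortive Control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biernacki, Lenglet, and Polesiuk proved that extensional normal-form bisimulation up to context is sound for the call-by-value $\lambda$-calculus and for its extension with call/cc and abort. In both calculi their bisimilarity is strictly finer than contextual equivalence. We remove this gap and keep the up-to technique. We define a normal-form bisimilarity that records how each unknown function has responded so far. Its tests use only fresh names, and each branches finitely. We prove that it coincides with contextual equivalence in both calculi, and that bisimulation up to context, substitution, and reduction is sound for it. Every bisimulation up to context in the earlier sense is one in the new sense. The soundness proof is an induction on an ordinal measure obtained by a reducibility argument.
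\end{abstract}

\maketitle

\section{Introduction}

Two terms are contextually equivalent when no context can separate them by termination. Normal-form bisimulation~\cite{San92,Las05} establishes such equivalences without enumerating contexts: open terms are evaluated, and the pieces of their normal forms are tested with fresh variables. The method becomes much more convenient with \emph{bisimulation up to context}, which lets a proof stop as soon as the two sides consist of related parts in a common context.

Biernacki, Lenglet, and Polesiuk~\cite{BLP19} showed that this technique is sound for call-by-value bisimilarities that validate the $\eta$-law. They treat the pure calculus, delimited control, and abortive control. None of their bisimilarities is complete. For example, if $I$ is the identity, then $\lambda f.f\,I$ and $\lambda f.(\lambda z.f\,I)\,(f\,I)$ are contextually equivalent but not bisimilar. The bisimulation counts the calls to $f$, which a context without state cannot do.

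One can regain completeness by making an unknown function respond in the same way whenever it is asked the same question. Koutavas, Lin, and Tzevelekos~\cite{KLT} did so for call-by-value PCF. The difficulty is then to justify reasoning up to context. Related terms no longer make matching calls, so replacing a term by a related one may lengthen an evaluation, and induction on the number of reduction steps breaks down.

In this paper we obtain completeness and up-to context together, for the untyped call-by-value $\lambda$-calculus with or without call/cc and abort. Our main result, Theorem~\ref{thm:main}, has two parts.
\begin{itemize}
\item A normal-form bisimilarity, whose only test asks an unknown function which of its arguments it uses next, coincides with contextual equivalence.
\item Bisimulation up to context is sound for this bisimilarity. The closure includes all term constructors, substitution of related values and of related contexts, and reduction.
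\end{itemize}
Every bisimulation up to context of~\cite{BLP19} for these two calculi is also one in our sense (Proposition~\ref{prop:blp}). So the earlier proofs remain valid, and the method now reaches every contextual equivalence.

Most of the work goes into the second part. We attach finite ranks to the subterms of a program, and construct an ordinal measure on ranked programs. The measure decreases under evaluation. It does not increase when a part of the program is replaced by an arbitrary finite tester of the same rank, or is taken out and tested on its own. This measure takes the place of the number of steps.

The paper is organized as follows. Section~\ref{s:rel} discusses earlier work. Section~\ref{s:calc} defines the bisimilarity and its up-to techniques, and states the theorem. Section~\ref{s:trees} shows that finite trees suffice as tests, and Section~\ref{s:ranks} constructs the measure. Section~\ref{s:proof} proves the theorem, and Section~\ref{s:concl} concludes.

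\section{Related Work}\label{s:rel}

Lassen~\cite{Las05} defined eager normal-form bisimilarity for the call-by-value $\lambda$-calculus and showed that it is sound and incomplete. The soundness of its extensional version up to context is due to Biernacki, Lenglet, and Polesiuk~\cite{BLP19}. We take from them the calculus of abortive control with context variables, the list of up-to techniques, and the distinction between active and passive clauses.

Complete normal-form bisimilarities are known when contexts have more power: for control together with state~\cite{SL07}, for state alone~\cite{BLP19b}, and for algebraic effects and handlers~\cite{BLP20}. For control without state, there are complete applicative~\cite{BL14} and environmental~\cite{YS16} bisimilarities, which quantify over arguments and contexts.

The closest work is the fully abstract normal-form bisimulation of Koutavas, Lin, and Tzevelekos~\cite{KLT} for the simply typed language PCF$_v$. Its configurations carry a memory that forces the opponent to be innocent in the sense of Hyland and Ong~\cite{HO00}. Our environments serve the same purpose, and we do not claim this idea as new. The shape of the entries in our environments is that of the projection bindings in Huet's unification procedure~\cite{Hue75}. We know of no earlier soundness theorem for up-to context in a bisimulation with such a memory. Lassen~\cite{Las98} met a similar obstacle for applicative bisimulation up to context.

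Our proofs use three classical tools: context lemmas in the style of Mason and Talcott~\cite{MT91}, the labels of Hyland~\cite{Hyl76} and Wadsworth~\cite{Wad76}, and Tait's reducibility method~\cite{Tai67} with reducible contexts as in~\cite{LS05}. We prove the versions that we need.

\section{The Pure Calculus and Abortive Control}\label{s:calc}

\subsection{Syntax, semantics, and normal-form bisimulations}

We treat two calculi at once. The \emph{control calculus} has call/cc ($\K$) and abort ($\mathcal A$), and the \emph{pure calculus} omits them. All statements apply to both unless we say otherwise.

Unknown values and unknown contexts are represented by \emph{value names} $\alpha$ and \emph{context names} $\kappa$. We let $\xi$ range over both sorts. Each name has a \emph{signature}, a finite list of the sorts ``value'' and ``context'', and there are infinitely many names of each sort and signature. The names with empty signature are the variables $x,y,z$ and the context variables $k$.
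\[
\begin{array}{r@{\quad}r@{\;}c@{\;}l@{\qquad}r@{\quad}r@{\;}c@{\;}l}
\text{terms} & t,s &::=& v \mid t\,s \mid \A p &
\text{evaluation contexts} & E &::=& \hole \mid E\,t \mid v\,E\\
\text{values} & v,w &::=& \lambda x.t \mid \K \mid \clo\alpha{\vec e} &
\text{program contexts} & F,G &::=& E \mid \clo\kappa{\vec e}[E]\\
\text{programs} & p,q &::=& F[t] \mid \halt &
\text{entries} & e &::=& v \mid F
\end{array}
\]
A \emph{closure} $\clo\xi{\vec e}$ stands for unknown code that has access to the entries $\vec e$, whose sorts follow the signature of $\xi$. We write $x$ for $\clo x{}$ and $k$ for $\clo k{}$. Plugging a term in a context does not affect the holes of its entries. Unless qualified, ``context'' means program context.

We write $\{v/x\}$ for capture-avoiding substitution. The substitution $\{F/k\}$ replaces $k[t]$ by $F[t]$ and $k[E]$ by $F[E]$, recursively. Reduction is defined on programs:
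\[
F[(\lambda x.t)\,v]\to F[t\{v/x\}],\qquad
F[\K\,v]\to F[v\,(\lambda y.\A F[y])],\qquad
F[\A p]\to p,
\]
where $y$ is fresh. A program is \emph{final} if it is a value or $\halt$.

An expression is \emph{plain} if it contains no $\halt$ and no names other than variables. Plain terms $t$ and $s$ are \emph{contextually equivalent} if, for every plain one-hole term $C$ that closes them, $C[t]$ reduces to a value exactly when $C[s]$ does.

A program that is not final and cannot reduce is \emph{blocked} on a name. There are two cases:
\begin{itemize}
\item $F[\clo\alpha{\vec e}\,v]$ is blocked on $\alpha$ with \emph{arguments} $\vec e,v,F$;
\item $\clo\kappa{\vec e}[v]$ is blocked on $\kappa$ with arguments $\vec e,v$.
\end{itemize}
The sorts of the arguments depend only on the name.

A \emph{decision} $d$ for $\xi$ says what the unknown code does next. It is either $\stp$ or a triple $(i,\alpha,\kappa)$. Here $i$ is an argument position, and the signature of $\alpha$ and $\kappa$ is the list of sorts of the arguments of $\xi$. The result of $d$ on arguments $\vec e$ is
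\[
\stp*\vec e=\halt,\qquad
(i,\alpha,\kappa)*\vec e=
\begin{cases}
\clo\kappa{\vec e}[e_i\;\clo\alpha{\vec e}] & \text{if $e_i$ is a value (a \emph{call}),}\\
e_i[\clo\alpha{\vec e}] & \text{if $e_i$ is a context (a \emph{return}).}
\end{cases}
\]
In the control calculus all decisions are \emph{allowed}. In the pure calculus all calls are allowed, a return is allowed only to the last context among the arguments, and $\stp$ is allowed only if no argument is a context.

An \emph{environment} $\Theta$ is a finite list of allowed decisions $\xi\mapsto d$ for distinct names $\xi$. The names in $d$ must differ from $\xi$ and must not occur earlier in the list. If $\Theta$ contains $\xi\mapsto d$, a program blocked on $\xi$ with arguments $\vec e$ may take a \emph{decision step} to $d*\vec e$. We write $\Rightarrow_\Theta$ for a sequence of zero or more reductions and decision steps. Reductions and decision steps are preserved by substitution for a variable or context variable that does not occur in $\Theta$.

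A \emph{relation} is a set of triples $(\Theta,p,q)$, written $\Theta\vdash p\R q$.

\begin{defi}\label{def:progress}
A relation $\mathcal R$ \emph{progresses} to $\mathcal S,\mathcal T$ if $\Theta\vdash p\R q$ implies the following.
\begin{enumerate}
\item If $p\to p'$, then $q\Rightarrow_\Theta q'$ for some $q'$ with $\Theta\vdash p'\mathrel{\mathcal T}q'$.
\item If $p$ is final, then $q\Rightarrow_\Theta q'$ for some final $q'$.
\item If $p$ is blocked on $\xi$ with arguments $\vec e$, and $\Theta$ contains $\xi\mapsto d$, then $q\Rightarrow_\Theta q'$ for some $q'$ with $\Theta\vdash d*\vec e\mathrel{\mathcal S}q'$.
\item If $p$ is blocked on $\xi$ with arguments $\vec e$, and $\Theta$ does not decide $\xi$, then for each allowed $d$ the conclusion of (3) holds with $\Theta$ replaced by $\Theta,\xi\mapsto d$. The names in $d$ are fresh for $\Theta,p,q$, and one choice of them suffices.
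\item The same conditions hold with the roles of $p$ and $q$ exchanged.
\end{enumerate}
A \emph{bisimulation} is a relation $\mathcal R$ that progresses to $\mathcal R,\mathcal R$. \emph{Bisimilarity} $\approx$ is the union of all bisimulations. For plain terms, $t\approx s$ means $\emptyset\vdash k[t]\approx k[s]$.
\end{defi}

No clause quantifies over terms. A name with $n$ arguments gives rise to at most $n+1$ tests.

\begin{rem}
In the control calculus, bisimilar programs must reach the same unknown. Let $\Theta\vdash p\approx q$, with $p$ blocked on an undecided $\xi$. The decision $\stp$ shows that under $\Theta$ the program $q$ becomes final or blocked on $\xi$. The first alternative contradicts clause~(5). This reflects the observability of evaluation order in the presence of control~\cite{CCF94}.
\end{rem}

\subsection{Up-to techniques}

Figure~\ref{fig:upto} inductively defines a passive closure $\mathcal R^\pas$ and an active closure $\mathcal R^\act$ of a relation $\mathcal R$. The letter $m$ ranges over the two modes. The environment is $\Theta$ throughout, except in \rn{weak}.

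\begin{figure}[ht]
\begin{mathpar}
\inferrule*[right=\rn{base}]{p\R q}{p\Rm\pas q}\and
\inferrule*[right=\rn{refl}]{ }{p\Rm\pas p}\and
\inferrule*[right=\rn{result}]{p,q\text{ final}}{p\Rm\pas q}\and
\inferrule*[right=\rn{sub}]{p\Rm\pas q}{p\Rm\act q}\and
\inferrule*[right=\rn{weak}]{\Theta\vdash p\Rm m q\\ \Theta\subseteq\Theta'}{\Theta'\vdash p\Rm m q}\and
\inferrule*[right=\rn{substv}]{p\Rm m q\\ k[v\,y]\Rm\pas k[w\,y]}{p\{v/x\}\Rm m q\{w/x\}}\and
\inferrule*[right=\rn{substc}]{p\Rm m q\\ F[y]\Rm\act G[y]}{p\{F/k\}\Rm m q\{G/k\}}\and
\inferrule*[right=\rn{red}]{p\to^*p'\\ q\to^*q'\\ p'\Rm\act q'}{p\Rm m q}\and
\inferrule*[right=\rn{replay}]{p\Rightarrow_\Theta p'\\ q\Rightarrow_\Theta q'\\ p'\Rm\pas q'}{p\Rm\pas q}
\end{mathpar}
\begin{flushleft}\small
In \rn{substv} and \rn{substc}, the names $x,y,k$ do not occur in $\Theta$. In \rn{substv}, $y$ and $k$ are not free in $v,w$. In \rn{substc}, $y$ is not free in $F,G$.

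If $m=\pas$, then \rn{substc} requires that neither $p$ nor $q$ has the form $k[v]$, where $k$ is the substituted variable, and \rn{red} requires both reduction sequences to be nonempty.
\end{flushleft}
\caption{Up-to techniques}\label{fig:upto}
\end{figure}

\begin{defi}
A relation $\mathcal R$ is a \emph{bisimulation up to context} if it progresses to $\mathcal R^\pas,\mathcal R^\act$.
\end{defi}

Every bisimulation is a bisimulation up to context. The next lemma justifies the name. In it, $t\sim t'$ means that $\Theta\vdash k[t]\Rm\act k[t']$ for some $k$ not occurring in $\Theta,t,t'$.

\begin{lem}\label{lem:ctx}
If $t\sim t'$ and $s\sim s'$, then $t\,s\sim t'\,s'$ and $\A t\sim\A t'$. If moreover $x$ does not occur in $\Theta$, then $\lambda x.t\sim\lambda x.t'$.
\end{lem}

\begin{proof}
By \rn{substc} and \rn{refl}, $t\sim t'$ implies $F[t]\Rm\act F[t']$ for every $F$. In particular $k[y\,s]\Rm\act k[y\,s']$. With this as its second premise, \rn{substc} gives $k[t\,s]\Rm\act k[t'\,s']$. For abort, take $F=\hole$ and use \rn{red}. For abstraction, \rn{red} gives $k[(\lambda x.t)\,x]\Rm\pas k[(\lambda x.t')\,x]$, and we apply \rn{substv} to $k[z]\Rm\act k[z]$.
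\end{proof}

\begin{thm}\label{thm:main}
In the pure calculus and in the control calculus:
\begin{enumerate}
\item if $\mathcal R$ is a bisimulation up to context, then $\mathcal R\subseteq\mathcal R^\act\subseteq{\approx}$;
\item for plain terms, $t\approx s$ holds if and only if $t$ and $s$ are contextually equivalent.
\end{enumerate}
\end{thm}

The proof occupies Sections~\ref{s:trees} to~\ref{s:proof}.

\begin{rem}
The side condition of \rn{substc} cannot be dropped. Let $v,w$ be any plain values, and let $\mathcal R$ consist of $(\emptyset,k[v],k[w])$. Without the condition, substituting $k'[\hole\,y]$ for $k$ gives $k'[v\,y]\Rm\pas k'[w\,y]$. Then \rn{refl}, \rn{substv}, and \rn{weak} relate the results of every decision, so $\mathcal R$ would be a bisimulation up to context.
\end{rem}

We now compare our technique with that of~\cite{BLP19}, where there are no environments and the only names are variables and context variables. Say that a relation \emph{relates} values $v,w$ if it contains $(k[v\,y],k[w\,y])$, and contexts $F,G$ if it contains $(F[y],G[y])$, for fresh $k,y$. The closure used in~\cite{BLP19} is generated by:
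\begin{itemize}
\item \rn{base}, \rn{refl}, \rn{result}, \rn{red}, \rn{substv}, and \rn{substc}, without modes and their side conditions;
\item a rule from $(p,q)$ to $(k[\A p],k[\A q])$;
\item a rule from $(k'[t],k'[s])$, with $k'$ fresh, to $(k[\lambda x.t],k[\lambda x.s])$.
\end{itemize}
A bisimulation up to context in that paper matches reductions up to this closure, and matches values with values. It matches a blocked program by reducing the other side to a program blocked on the same name, with pairwise related arguments. For a program $k[v]$, the arguments must be related without using \rn{substc}. In the pure calculus,~\cite{BLP19} relates terms $t,s$. We read such a pair as the pairs $(k[t],k[s])$, and closure under evaluation contexts becomes an instance of \rn{substc}.

\begin{prop}\label{prop:blp}
A bisimulation up to context in the sense of~\cite{BLP19}, taken with the empty environment, is a bisimulation up to context.
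\end{prop}

\begin{proof}
Let $\mathcal R$ be such a relation. Let $\mathcal B$ be its closure under the rules just listed, with \rn{substc} restricted by our passive side condition. Then $\mathcal B\subseteq\mathcal R^\pas$, since the rules for reduction, abort, and abstraction follow from \rn{replay}, \rn{refl}, and \rn{substv}. Note that the fresh names used to relate values or contexts can be renamed within $\mathcal B$.

We claim that $k[v]\B q$ implies $q\to^*k[w]$ for some $w$ that $\mathcal B$ relates to $v$, and symmetrically. We use induction on the derivation. For \rn{base} this is the hypothesis on $\mathcal R$. The cases of \rn{refl}, \rn{red}, and abstraction are immediate, and \rn{result} and abort do not apply. For \rn{substv} and restricted \rn{substc}, the left program of the first premise has the form $k[v_0]$, and $k$ is not the substituted name. We use the induction hypothesis, and then apply the same rule to the programs that relate the two values.

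It follows that $\mathcal B$ is closed under unrestricted \rn{substc}. Indeed, let $k[v]\B q$ and $F[y]\B G[y]$, and take $w$ from the claim. Restricted \rn{substc} relates $v'=v\{F/k\}$ to $w'=w\{G/k\}$. So \rn{substv} gives $F[v']\B G[w']$, and $q\{G/k\}\to^*G[w']$. Thus $\mathcal B$ is the closure of~\cite{BLP19}, and clauses (1) and (2) hold.

For clause (4), let the two blocked programs have arguments $\vec e$ and $\vec e\,'$, related by $\mathcal B$. By \rn{weak}, it suffices to show $\emptyset\vdash d*\vec e\Rm\pas d*\vec e\,'$. This is trivial for $\stp$. For a call, start from \rn{refl} on $d*\vec z$, where $\vec z$ are fresh variables and context variables, and substitute the arguments one at a time. For a return, the same procedure applied to $k[\clo\alpha{\vec z}\,y]$ relates $\clo\alpha{\vec e}$ to $\clo\alpha{\vec e\,'}$. We substitute these values in $e_i[y]\Rm\pas e'_i[y]$.
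\end{proof}

The following equivalences hold in both calculi and cannot be proved with the bisimilarities of~\cite{BLP19}. We write $t;s$ for $(\lambda z.s)\,t$ with $z$ fresh. Let $c=f\,I$, where $f$ is a variable.

\begin{exa}
We show $(c;c)\approx c$. Let $G=k[(\lambda z.c)\,\hole]$. Under each $\Theta$ that does not mention $k$, relate $r\{G/k\}$ to $r$ whenever $k[c]\Rightarrow_\Theta r$. The two sides move in step unless $r$ has the form $k[u]$. In that case $r\{G/k\}\to k[c]\Rightarrow_\Theta r$, and all clauses follow from \rn{replay} and \rn{refl}.
\end{exa}

\begin{exa}
Once a call has returned, it can be removed from the body of a recursive function. Let
\[
a=\lambda g.\lambda z.(c;g\,g),\quad b=\lambda g.\lambda z.g\,g,\quad v=\lambda z.(c;a\,a),\quad w=\lambda z.b\,b,
\]
so that $a\,a\to v$ and $b\,b\to w$. We show $(c;v)\approx(c;w)$. Put $G_v=k[(\lambda z.v)\,\hole]$ and $G_w=k[(\lambda z.w)\,\hole]$. For each $\Theta$ that does not mention $k_0,k,y$, let
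\begin{align*}
&\Theta\vdash r\{G_v/k_0\}\R r\{G_w/k_0\} &&\text{whenever } k_0[c]\Rightarrow_\Theta r,\\
&\Theta\vdash k[v\,y]\R k[w\,y] &&\text{whenever } k_0[c]\Rightarrow_\Theta k_0[u]\text{ for some value }u.
\end{align*}
When the second condition holds, \rn{substv} gives $\Theta\vdash k[v]\Rm\pas k[w]$. Pairs of the first kind move in step until $r=k_0[u]$, and then they reduce to $k[v]$ and $k[w]$. For a pair of the second kind, the recorded decisions give $k[v\,y]\to k[c;a\,a]\Rightarrow_\Theta k[v]$, while $k[w\,y]\to^2k[w]$. So $\mathcal R$ is a bisimulation up to context. Reasoning up to context spares us from examining what $k$ later does with $v$ and $w$.
\end{exa}

\section{Testing with Finite Trees}\label{s:trees}

\subsection{Syntax and semantics}

A \emph{tree} has a sort and a signature, like a name, but it carries all its decisions with it:
\[
\tau::=\fail\mid\stp\mid(i,\tau_1,\tau_2).
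\]
The decision $\stp$ or $i$ must be allowed for that sort and signature. The subtrees $\tau_1$ and $\tau_2$ are a value tree and a context tree whose signature lists the sorts of the arguments. For $\tau\neq\fail$, we define $\tau*\vec e$ as for decisions.

The \emph{testing calculus} differs from the calculus of Section~\ref{s:calc} in two ways. First, closures are built on trees, and the only names are variables and context variables. A closure with no entries is called an \emph{atom}, and we write it simply as $\tau$. Second, for each $n\in\mathbb N$ there is a \emph{wrapper}: $\wrap Tn$ is a term, $\wrap Vn$ is a value, and $\wrap En$ is an evaluation context. We use capital letters for the terms, values, and programs of this calculus.

There are two more reduction rules. A program blocked on a tree $\tau\neq\fail$ with arguments $\vec e$ takes a \emph{tree step} to $\tau*\vec e$, and
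\[
F[\wrap V{n+1}\,W]\to F[\wrap{V\,\wrap Wn}n].
\]
A program is \emph{dead} if it is blocked on $\fail$ or has the form $F[\wrap V0\,W]$. Every program is final, or dead, or takes a unique step, or is blocked on a variable or context variable. Substitution preserves finality, deadness, and steps. We write $P\conv$ if $P$ reduces to a final program.

For closed values, $V\lesssim W$ means that $F[V\,U]\conv$ implies $F[W\,U]\conv$ for all closed $F,U$. For closed contexts, $F\lesssim G$ means that $F[U]\conv$ implies $G[U]\conv$ for all closed $U$. We call two values or two contexts \emph{equivalent} if they are related in both directions.

\subsection{Replacement, approximation, and definability}

In the next two lemmas, $X$ and $Y$ are closed values or closed contexts. The name $z$ is a variable or context variable of the same sort, and $P$ has no free name other than $z$.

\begin{lem}\label{lem:replace}
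If $X\lesssim Y$ and $P\{X/z\}\conv$, then $P\{Y/z\}\conv$.
\end{lem}

\begin{proof}
We use induction on the length of the evaluation of $P\{X/z\}$. If $P$ is blocked on $z$, let $P_0$ be $P$ with only the blocking occurrence of $z$ replaced by $X$. Otherwise let $P_0=P$. Then $P_0\{X/z\}=P\{X/z\}$, and $P_0$ is neither dead nor blocked on $z$. So $P_0$ is final, or it steps to a program to which the induction hypothesis applies. In both cases $P_0\{Y/z\}\conv$. If $P_0\neq P$, then $P\{Y/z\}$ differs from $P_0\{Y/z\}$ only at the blocking occurrence, and we conclude by the definition of $X\lesssim Y$.
\end{proof}

\begin{lem}\label{lem:approx}
If $P\{X/z\}\conv$, then there is an atom $\tau\lesssim X$ with $P\{\tau/z\}\conv$.
\end{lem}

\begin{proof}
A \emph{code} is a pair $c=(\vec z,Y)$, where $\vec z$ lists distinct variables and context variables, and $Y$ is a value or context with free names in $\vec z$. If $Y$ is a value, the \emph{body} of $c$ is $k[Y\,y]$, with parameters $\vec u=\vec z,y,k$. If $Y$ is a context, the body is $Y[y]$, with parameters $\vec u=\vec z,y$. Here $y$ and $k$ are fresh. We let $c$ behave as
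\[
\begin{array}{ll}
\stp & \text{if the body reduces to a final program,}\\
(i,(\vec u,W),(\vec u,G)) & \text{if it reduces to $G[u_i\,W]$ with $u_i$ a variable,}\\
(i,(\vec u,W),\fail) & \text{if it reduces to $u_i[W]$ with $u_i$ a context variable,}\\
\fail & \text{otherwise.}
\end{array}
\]
Thus each code unfolds to a possibly infinite tree. Let $c_0$ be the code of $X$ with the empty list.

In the pure calculus we must check that $c_0$ unfolds to allowed decisions. Define the \emph{bottom} of a context as follows. The bottom of $k[E]$ is $k$. The bottom of $\clo\tau{\vec e}[E]$ is that of the last context in $\vec e$. In all other cases there is none. A program $F[T]$ has the bottom of $F$, and $\halt$ has none. Every step of the pure testing calculus preserves the bottom. By induction along the unfolding, the bottom of each body is therefore its last context parameter, and there is none exactly when there is no such parameter. Hence a code returns only to its last context argument, and stops only if it has no context argument.

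Now allow closures on codes in closed programs $Q$. Let $Q^\dagger$ be obtained by recursively replacing each $\clo{(\vec z,Y)}{\vec e}$ by $Y\{\vec e^{\,\dagger}/\vec z\}$. We claim that $Q\conv$ if and only if $Q^\dagger\conv$.

If $Q$ is not blocked on a code, then $Q^\dagger$ imitates it: both are final, both are dead, or both take corresponding steps. Suppose $Q$ is blocked on a code $c$ with arguments $\vec e$. Then $Q^\dagger$ is the body of $c$ with $\vec e^{\,\dagger}$ substituted for its parameters. So $Q^\dagger$ terminates if $c$ behaves as $\stp$, and does not terminate if $c$ behaves as $\fail$. In the other cases $Q^\dagger\to^*(c*\vec e)^\dagger$.

The claim follows once we exclude an infinite sequence of steps on codes whose bodies are all already in normal form. For a value code, the body is in normal form only if $Y$ is one of $\vec z$. The step then calls an entry of the blocking closure, and this entry is a smaller expression. So after one such step, the sequence consists of applications of ever smaller values, and is finite. A step on a context code either calls a value, which leads to the previous situation, or returns to an entry of the blocking closure. If the next step is again on a context code, its closure lies inside this entry and is smaller. This proves the claim.

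Let $\tau_n$ be the unfolding of $c_0$, cut off by $\fail$ at depth $n$. For any $P'$ with only $z$ free, $P'\{c_0/z\}\conv$ holds if and only if $P'\{\tau_n/z\}\conv$ for some $n$. By the claim, this is equivalent to $P'\{X/z\}\conv$. Taking $P'=F[z\,U]$ or $P'=z[U]$ gives $\tau_n\lesssim X$ for all $n$. Taking $P'=P$ gives the lemma.
\end{proof}

\begin{cor}\label{cor:atoms}
If $\tau'[V\,\tau]\conv$ implies $\tau'[W\,\tau]\conv$ for all atoms $\tau,\tau'$, then $V\lesssim W$. If $F[\tau]\conv$ implies $G[\tau]\conv$ for all atoms $\tau$, then $F\lesssim G$.
\end{cor}

\begin{proof}
Given a terminating test, replace its argument and its context by atoms using Lemma~\ref{lem:approx}. Apply the hypothesis, and restore them using Lemma~\ref{lem:replace}.
\end{proof}

\begin{lem}\label{lem:define}
Every atom is equivalent to a plain closed value or a plain closed evaluation context.
\end{lem}

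\begin{proof}
By recursion on $\tau$, we define a program $\prg(\tau;\vec e)$, and a value $\val(\tau;\vec e)$ or a context $\ctx(\tau;\vec e)$ according to the sort of $\tau$. Let $\prg(\fail;\vec e)$ be the divergent term $\Omega$, and let $\prg(\stp;\vec e)=I$. For $\tau=(i,\tau_1,\tau_2)$, let $\prg(\tau;\vec e)$ be $\tau*\vec e$ with the two new closures replaced by $\val(\tau_1;\vec e)$ and $\ctx(\tau_2;\vec e)$. In the control calculus, put
\[
\val(\tau;\vec e)=\lambda y.\K\,(\lambda x.\A\prg(\tau;\vec e,y,x\,\hole)),\qquad
\ctx(\tau;\vec e)=(\lambda y.\A\prg(\tau;\vec e,y))\,\hole.
\]
In the pure calculus, let $\vec e^{\,\circ}$ be $\vec e$ with every context replaced by $\hole$. Let $L$ be the last context in $\vec e$, or $\hole$ if there is none. Put
\[
\val(\tau;\vec e)=\lambda y.\prg(\tau;\vec e^{\,\circ},y,\hole),\qquad
\ctx(\tau;\vec e)=L[(\lambda y.\prg(\tau;\vec e^{\,\circ},y))\,\hole].
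\]
Since only allowed decisions occur, $L[\prg(\tau;\vec e^{\,\circ})]=\prg(\tau;\vec e)$ for $\tau\neq\fail$.

We show by induction on $\tau$ that, for closed $\vec e$, the closure $\clo\tau{\vec e}$ is equivalent to $\val(\tau;\vec e)$ or $\ctx(\tau;\vec e)$. For $\fail$, no test terminates on either side. Otherwise, the induction hypothesis and Lemma~\ref{lem:replace} show that $\prg(\tau;\vec e\,')\conv$ if and only if $(\tau*\vec e\,')\conv$, for all closed arguments $\vec e\,'$. Now $\ctx(\tau;\vec e)[U]$ reduces to $\prg(\tau;\vec e,U)$, and $F[\val(\tau;\vec e)\,U]$ reduces to $\prg(\tau;\vec e,U,F')$. In the pure calculus $F'=F$. In the control calculus $F'=(\lambda y.\A F[y])\,\hole$, which is equivalent to $F$, so Lemma~\ref{lem:replace} applies again. This completes the induction. When $\vec e$ is empty, the resulting value or context is plain.
\end{proof}

\section{A Measure on Ranked Programs}\label{s:ranks}

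\subsection{Ranks, swaps, and probes}

Consider an application of a value that lies under a stack of consecutive wrappers. If the least label of the stack is $0$, the program becomes dead. If it is $n+1$, the stack is peeled off, and stacks with least label $n$ are put around the argument and around the application. No other rule looks at labels. So termination depends only on the least label of each stack, and from now on we identify a stack with a single wrapper carrying that label.

An expression is \emph{ranked} if each subterm other than a wrapper, and each hole, is directly enclosed in a wrapper. The label of this wrapper is the \emph{rank} of the subterm. The rank of a context is that of its hole. We write $T^n$ for $\wrap Tn$ and $F^n$ for $F[\wrap\hole n]$. Thus these operations, as well as plugging and substitution, take minima of ranks. The \emph{erasure} $|X|$ is $X$ without its wrappers.

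A \emph{state} $S$ is a closed ranked program. If it has the form $F[V\,W]$, it may be \emph{marked}, and is then written $F[V\bullet W]$. The mark has no effect on termination or erasure.

We define a step $\mapsto$ on states. Let $V$ have rank $n+1$, and put $G=F^n$ and $U=W^n$. Both $F[V\,W]$ and $F[V\bullet W]$ step to
\[
\begin{array}{ll}
G[T\{U/x\}] & \text{if } V=(\lambda x.T)^{n+1},\\
G[U\;(\lambda y.(\A G[y])^n)^n] & \text{if } V=\K^{n+1},\\
\tau\circledast(\vec e,U,G) & \text{if } V=\clo\tau{\vec e}^{\,n+1}.
\end{array}
\]
In addition, $F[\A P]\mapsto P$ and $\clo\tau{\vec e}[V]\mapsto\tau\circledast(\vec e,V)$. Here $\tau\circledast\vec e$ is $\tau*\vec e$, except that a call to a value $e_i$ of rank $m+1$ gives the marked state
\[
\clo{\tau_2}{\vec e}\,[(e_i\bullet\clo{\tau_1}{\vec e}^{\,m})^m].
\]
There is no step if $\tau=\fail$, or if the value to be applied or called has rank $0$.

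\begin{lem}\label{lem:ranks}\leavevmode
\begin{enumerate}
\item If $S\conv$, then $|S|\conv$. Every terminating closed program without wrappers is the erasure of a terminating unmarked state.
\item If $S\conv$ and $|S|\to Q$, then $S\mapsto S'$ for some $S'$ with $S'\conv$ and $|S'|=Q$. The state $S'$ is unmarked unless $|S|\to Q$ is a tree step.
\end{enumerate}
\end{lem}

\begin{proof}
Erasure turns wrapper steps into equalities and all other steps into steps. Conversely, imitating one step of the erasure lowers the least label by at most one. So if a program terminates in $N$ steps, giving rank $N$ to all its subterms and holes preserves termination.

For (2), the step $\mapsto$ performs the wrapper steps and the next proper step, and then wraps the newly created subterms. A wrapper added around $\A G[y]$ yields an equivalent abstraction, so it is harmless by Lemma~\ref{lem:replace}. The other added wrappers are absorbed by those that the next wrapper steps create. If there is no $\mapsto$ step, the program does not terminate.
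\end{proof}

The \emph{components} of a ranked expression $X$ are:
\begin{itemize}
\item the closed values occurring in $X$, each with its rank;
\item the closed contexts $F$ such that a program $F[T]$ or a context $F[E]$ occurs in $X$, as $X$ itself, as an entry, or under $\mathcal A$. Such an $F$ is given the rank of $T$ or the outermost label of $E$.
\end{itemize}
There is one exception. The components of a marked state $F[V\bullet W]$ are only those of $F$, $V$, and $W$. In particular, $F[\hole\,W]$ is not among them.

A \emph{swap} lowers one rank, or replaces one component by an atom of the same sort and rank. The \emph{probes} of a closed context $F$ are the unmarked states $F[\tau]$. The probes of a closed value $V$ of rank $n+1$ are the states $\tau'[(V\bullet\tau^n)^n]$. In both cases $\tau$ and $\tau'$ range over atoms. A value of rank $0$ has no probes.

We write $S\leadsto S'$ if $S'$ is obtained from $S$ by a swap, or is a probe of a component of $S$. A state is \emph{founded} if no sequence of $\leadsto$ and $\mapsto$ steps starting from it contains infinitely many $\mapsto$ steps.

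\subsection{Every state is founded}

We use the following principle repeatedly.
\begin{quote}
$(\star)$ Let $\mathcal C$ be a set of states. Suppose that each $\leadsto$-successor of a member is a member or is founded, and each $\mapsto$-successor of a member is founded. Then all members are founded.
\end{quote}

A closed value or context $X$ is \emph{safe} if, for every $X'$ obtained from $X$ by zero or more swaps, all probes of components of $X'$ are founded. We define reducibility by induction on ranks, treating values before contexts at each rank.
\begin{itemize}
\item A closed value $V$ is \emph{reducible} if it is safe, and $F[V\bullet W]$ is founded for all reducible $F,W$ of rank smaller than that of $V$.
\item A closed context $F$ is \emph{reducible} if it is safe, and $F[V]$ is founded for all reducible $V$ of rank at most that of $F$.
\end{itemize}
A closed term $T$ is a \emph{reducible term} if $F[T]$ is founded for all reducible $F$. Since $\leadsto$ preserves foundedness, swaps preserve all three kinds of reducibility.

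\begin{lem}\label{lem:anyrank}
If $F,V,W$ are reducible, of any ranks, then $F[V]$ and $F[V\bullet W]$ are founded.
\end{lem}

\begin{proof}
If $F$ has rank $n$, then $F[V]=F[V^n]$. For the second statement, apply $(\star)$ to all such states $F[V\bullet W]$. Swaps stay in this set, and probes are founded by safety. If $V$ has rank $n+1$, the $\mapsto$-successor is that of the founded state $F^n[V\bullet W^n]$.
\end{proof}

Call a set of values or contexts \emph{stable} if whatever is obtained from a member by swaps is a member or is reducible.

\begin{lem}\label{lem:criteria}\leavevmode
\begin{enumerate}
\item Let $\mathcal V$ be a stable set of closed values. Suppose that for each $V\in\mathcal V$, of rank $n$:
\begin{itemize}
\item all atoms of rank less than $n$ are reducible;
\item the probes of the components of $V$ other than $V$ itself are founded;
\item for reducible $F,W$ of rank less than $n$, any $\mapsto$-successor of $F[V\bullet W]$ is founded.
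\end{itemize}
Then all members of $\mathcal V$ are reducible.
\item Let $\mathcal F$ be a stable set of contexts of the form $\hole^n$ or $\clo\tau{\vec e}[\hole^n]$ with reducible entries. Suppose that for each $F\in\mathcal F$, of rank $n$:
\begin{itemize}
\item all value atoms of rank at most $n$ are reducible;
\item for reducible $V$ of rank at most $n$, any $\mapsto$-successor of $F[V]$ is founded.
\end{itemize}
Then all members of $\mathcal F$ are reducible.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), apply $(\star)$ to the states $F[V\bullet W]$ with $V\in\mathcal V$ and $F,W$ reducible. A swap stays in the set, or gives a founded state by Lemma~\ref{lem:anyrank}. The probes of $V$ itself belong to the set, and all other probes are founded. The $\mapsto$-successor does not change when the ranks of $F$ and $W$ are lowered below that of $V$, so it is founded. Thus all these states are founded. Together with stability, this also shows that each $V\in\mathcal V$ is safe.

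For (2), argue in the same way with the states $F[V]$, where $F\in\mathcal F$ and $V$ is reducible. The components of such a state are $F$, possibly with a lower rank, and the components of $V$ and of the entries. The probes of $F$ belong to the set, or are founded by stability.
\end{proof}

\begin{lem}\label{lem:closures}
A closure with reducible entries is reducible at every rank. So is the context $\hole$.
\end{lem}

\begin{proof}
Fix $n$, and assume that all atoms of rank less than $n$ are reducible. Call a list of entries \emph{admissible} if they are all reducible, the values have rank at most $n$, and the contexts have rank less than $n$. We prove two statements by induction on $\tau$.
\begin{itemize}
\item[(a)] For admissible $\vec e$, the state $\tau\circledast\vec e$ is founded whenever it is defined.
\item[(b)] For admissible $\vec e$, the closure $\clo\tau{\vec e}$ is reducible at every rank less than $n$.
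\end{itemize}
For (a), the state $\halt$ is founded. In a call or a return, the new closures have rank less than $n$ by admissibility. They are reducible by (b) for the subtrees, and Lemma~\ref{lem:anyrank} applies.

For (b), apply Lemma~\ref{lem:criteria} to the set of all these closures on $\tau$. The set is stable, because swaps preserve admissibility and atoms of rank less than $n$ are reducible. The proper components of a member are components of its entries, which are safe. The relevant $\mapsto$-successors are $\tau\circledast(\vec e,U,G)$ or $\tau\circledast(\vec e,V)$, with admissible arguments. They are founded by (a).

Next, apply Lemma~\ref{lem:criteria}(1) to the set of all value atoms of rank at most $n$. Then apply Lemma~\ref{lem:criteria}(2) to the set of all context atoms of rank at most $n$. Both sets are closed under swaps, and the $\mapsto$-successors are again founded by (a).

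By induction on $n$, all atoms are reducible. Hence (b) holds for every $n$, which gives the first statement. The second is Lemma~\ref{lem:criteria}(2) for the set of all $\hole^n$.
\end{proof}

Safety of contexts is now automatic. If $F[V]$ is founded for all reducible $V$, take for $V$ an atom of the same rank as $F$. Then the swaps and components of $F$ are also swaps and components of the founded state $F[V]$.

\begin{lem}\label{lem:constructs}
The following hold whatever rank is given to the new term.
\begin{enumerate}
\item If $T$ and $T'$ are reducible terms, then so is $T\,T'$.
\item If $P$ is a founded unmarked state, then $\A P$ is a reducible term.
\item If $T\{W/x\}$ is a reducible term for all reducible $W$, then $\lambda x.T$ is a reducible value.
\item $\K$ is a reducible value.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F$ be reducible, and let $T$ be a closed term that is not a value. The components of the unmarked state $F[T]$ are of four kinds:
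\begin{itemize}
\item components of $F$;
\item components inside $T$;
\item contexts $F[E]$ with $T=E[T_0]$;
\item \emph{side contexts} $F_0[\hole\;E[T]]$, where $F=F_0[V_0\,E]$.
\end{itemize}
A probe of a side context is obtained from $F[T]$ by a swap of $V_0$ inside $F$. Swapping a side context gives a state $\tau[V_0]$. This state is founded, since it can also be obtained by a swap from the founded state $F[\tau_0]$, for any atom $\tau_0$. So side contexts cause no difficulty in the two uses of $(\star)$ below.

(1) First apply $(\star)$ to the unmarked states $F[V\,W]$ with $F,V,W$ reducible. The $\mapsto$-successor is that of $F[V\bullet W]$, so it is founded. Swaps inside $F,V,W$ stay in the set, and probes of their components are founded. The contexts $F[\hole\,W]$ and $F[V\,\hole]$ remain. Their probes belong to the set. Swapping them gives $\tau[V]$ and $\tau[W]$, which are founded by Lemmas~\ref{lem:closures} and~\ref{lem:anyrank}. So all these states are founded.

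It follows that $F[V\,\hole]$ is reducible, so $F[V\,T']$ is founded for all reducible $V$. Hence $F[\hole\,T']$ is reducible, and $F[T\,T']$ is founded.

(2) Apply $(\star)$ to the states $F[\A P]$ with $F$ reducible and $P$ founded and unmarked. Swaps and probes inside $P$ are $\leadsto$-steps of $P$, and the $\mapsto$-successor is $P$.

(3) Apply Lemma~\ref{lem:criteria}(1) to the set of all such abstractions. A swap inside $T$ turns each $T\{W/x\}$ into itself or into one of its swaps, so the set is stable. Let $\tau$ be a value atom whose rank exceeds all ranks in $T$. The components inside $T$ are then components of the founded state $\tau'[T\{\tau/x\}]$, where $\tau'$ is a context atom of the same rank. So their probes are founded. The $\mapsto$-successor $G[T\{U/x\}]$ is founded by hypothesis.

(4) Apply Lemma~\ref{lem:criteria}(1) to the set of all $\K^n$. If $G$ is reducible, then $\lambda y.\A G[y]$ is reducible by (2) and (3). So the $\mapsto$-successor is founded by (1).
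\end{proof}

\begin{thm}\label{thm:founded}
Every state is founded. Hence there is a map $h$ from states to ordinals such that $S\leadsto S'$ implies $h(S')\le h(S)$, and $S\mapsto S'$ implies $h(S')<h(S)$.
\end{thm}

\begin{proof}
Let $X$ be a ranked value, term, or program without context variables, and substitute reducible values for its free variables. We show by induction on the size of $X$ that the result is, respectively, a reducible value, a reducible term, or a founded state.

Variables are immediate, and reducible values are reducible terms by Lemma~\ref{lem:anyrank}. Applications, aborts, abstractions, and $\K$ are covered by Lemma~\ref{lem:constructs}. For a closure we use Lemma~\ref{lem:closures}. Its context entries $F$ are reducible by the induction hypothesis for the smaller programs $F[y]$. A program other than $\halt$ is a term placed in $\hole$ or in a context closure, and these contexts are reducible by Lemma~\ref{lem:closures}.

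Thus all unmarked states are founded, and all closed ranked values and contexts are reducible. Marked states are then founded by Lemma~\ref{lem:anyrank}. Finally, put
\[
h(S)=\sup\{h(S'')+1\mid S\leadsto^*S'\mapsto S''\}.\qedhere
\]
\end{proof}

\section{Soundness and Completeness}\label{s:proof}

A \emph{valuation} $\rho$ maps each name to a tree of the same sort and signature. It \emph{satisfies} $\Theta$ if $\rho(\xi)=\stp$ whenever $\Theta$ contains $\xi\mapsto\stp$, and $\rho(\xi)=(i,\rho(\alpha),\rho(\kappa))$ whenever $\Theta$ contains $\xi\mapsto(i,\alpha,\kappa)$. Replacing the free names of $p$ by their trees gives a closed program $p\rho$ without wrappers. If $\rho$ satisfies $\Theta$, then reductions of $p$ become reductions of $p\rho$, and decision steps become tree steps.

We write $\Theta\vdash p\simeq q$ if, for every $\rho$ satisfying $\Theta$, we have $p\rho\conv$ exactly when $q\rho\conv$.

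\begin{lem}\label{lem:sound}
If $\mathcal R$ is a bisimulation up to context, then $\mathcal R^\act\subseteq{\simeq}$.
\end{lem}

\begin{proof}
All definitions are symmetric. So by Lemma~\ref{lem:ranks}(1), it suffices to prove the following statement.
\begin{quote}
Let $\Theta\vdash p\Rm m q$, and let $\rho$ satisfy $\Theta$. Let $S$ be a state with $|S|=p\rho$ that is unmarked if $m=\act$. If $S\conv$, then $q\rho\conv$.
\end{quote}
We use induction on $h(S)$, with an inner induction on the derivation. In particular, the induction hypothesis applies to a premise of the last rule together with any suitable state reachable from $S$. After at least one $\mapsto$ step, it applies to any derivation. We distinguish cases on the last rule.

\emph{Rules} \rn{refl}, \rn{result}, \rn{sub}, \rn{weak}. The first follows from Lemma~\ref{lem:ranks}(1), the second is trivial, and the other two follow from the induction hypothesis.

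\emph{Rules} \rn{red}, \rn{replay}. Lemma~\ref{lem:ranks}(2) gives $S\mapsto^*S'$ with $|S'|=p'\rho$ and $S'\conv$. In the case of \rn{red}, the state $S'$ is unmarked, because either $S$ is unmarked or at least one reduction is made. The induction hypothesis gives $q'\rho\conv$, hence $q\rho\conv$.

\emph{Rule} \rn{base}. We use Definition~\ref{def:progress}. If $p$ is final, clause (2) gives $q\rho\conv$.

If $p\to p'$, then $S\mapsto S'$ with $S'$ unmarked, terminating, and of erasure $p'\rho$. Clause (1) gives $q\Rightarrow_\Theta q'$ with $\Theta\vdash p'\Rm\act q'$. Since $h(S')<h(S)$, we get $q'\rho\conv$, hence $q\rho\conv$.

Suppose $p$ is blocked on $\xi$ with arguments $\vec e$. Since $S\conv$, we have $\rho(\xi)\neq\fail$. If $\Theta$ decides $\xi$, let $d$ be its decision, and put $\Theta'=\Theta$ and $\rho'=\rho$. Otherwise let $d$ be the decision at the root of $\rho(\xi)$, with the fresh names provided by clause (4). Put $\Theta'=\Theta,\xi\mapsto d$, and let $\rho'$ be $\rho$ modified to send these names to the subtrees of $\rho(\xi)$. In both cases $\rho'$ satisfies $\Theta'$ and agrees with $\rho$ on $p$ and $q$. We have $q\Rightarrow_{\Theta'}q'$ with $\Theta'\vdash d*\vec e\Rm\pas q'$. Also $S\mapsto S'$ with $S'\conv$ and $|S'|=(d*\vec e)\rho'$. Since $h(S')<h(S)$, we get $q'\rho'\conv$, hence $q\rho\conv$.

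\emph{Rule} \rn{substv}. Here $p=p_0\{v/x\}$ and $q=q_0\{w/x\}$. Each free occurrence of $x$ in $p_0$ corresponds to a component $V_j$ of $S$ with $|V_j|=v\rho$. Let $S_0$ be $S$ with each $V_j$ replaced by $x$ at the same rank.

We first show that $V_j\lesssim w\rho$. This is trivial if $V_j$ has rank $0$. Otherwise, let $\tau,\tau'$ be atoms with $\tau'[V_j\,\tau]\conv$. The corresponding probe of $V_j$ also terminates, since its extra wrappers are absorbed by the first wrapper steps. Its erasure is $k[v\,y]$ under the valuation $\rho[y\mapsto\tau,k\mapsto\tau']$, which satisfies $\Theta$. The second premise is passive, so the induction hypothesis applies to this marked state. It gives $\tau'[w\rho\;\tau]\conv$. Corollary~\ref{cor:atoms} now yields $V_j\lesssim w\rho$.

Applying Lemma~\ref{lem:replace} once for each occurrence, we get $S_0\{w\rho/x\}\conv$. By Lemma~\ref{lem:approx}, there is an atom $\tau\lesssim w\rho$ with $S_0\{\tau/x\}\conv$. This state is obtained from $S$ by swaps, and it is marked only if $S$ is. Its erasure is $p_0$ under $\rho'=\rho[x\mapsto\tau]$, which satisfies $\Theta$. The induction hypothesis for the first premise gives $q_0\rho'\conv$. Replacing $\tau$ by $w\rho$ at the occurrences of $x$, we obtain $q\rho\conv$ from Lemma~\ref{lem:replace}.

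\emph{Rule} \rn{substc}. Here $p=p_0\{F/k\}$ and $q=q_0\{G/k\}$. Each occurrence of $k$ in $p_0$ corresponds to a closed ranked context $F_j$ in $S$ with $|F_j|=F\rho$.

We check that each $F_j$ is a component of $S$. This could fail only if $S$ is a marked state $H[V\bullet W]$, $p_0=k[t]$, and $F_j$ corresponds to this outermost occurrence of $k$. But then $m=\pas$, so $t$ is not a value by the side condition. The term in the hole of $F_j$ therefore contains the marked application. So $H=F_j[E]$ for some $E$, and $F_j$ is a component.

The probes $F_j[\tau]$ are unmarked, and their erasure is $F[y]$ under $\rho[y\mapsto\tau]$. The induction hypothesis for the second premise and Corollary~\ref{cor:atoms} give $F_j\lesssim G\rho$.

Let $S_0$ be $S$ with each $F_j$ replaced by $k$ at the same rank. As before, Lemma~\ref{lem:replace} gives $S_0\{G\rho/k\}\conv$, and Lemma~\ref{lem:approx} gives an atom $\tau\lesssim G\rho$ with $S_0\{\tau/k\}\conv$. This state is obtained from $S$ by swaps. The induction hypothesis for the first premise shows that $q_0$ terminates under $\rho[k\mapsto\tau]$. By Lemma~\ref{lem:replace}, $q\rho\conv$.
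\end{proof}

\begin{lem}\label{lem:complete}
The relation $\simeq$ is a bisimulation.
\end{lem}

\begin{proof}
Let $\Theta\vdash p\simeq q$. In clauses (1), (3), and (4), take $q'=q$. This works because evaluation is deterministic, and a valuation that satisfies an extension of $\Theta$ also satisfies $\Theta$.

For clause (2), let $\rho$ be the valuation that satisfies $\Theta$ and sends all undecided names to $\fail$. It is defined by going through $\Theta$ from the last entry to the first. Since $p$ is final, $q\rho\conv$. So the evaluation of $q$ under $\Theta$ is finite and does not end blocked on an undecided name. Hence it ends in a final program.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:complete} gives ${\simeq}\subseteq{\approx}$. With Lemma~\ref{lem:sound}, this proves (1).

For (2), suppose $t\approx s$, and let $C$ be a plain one-hole term that closes $t$ and $s$. Bisimilarity is a bisimulation, so it is a bisimulation up to context. By Lemma~\ref{lem:ctx} and \rn{refl}, its active closure relates $k[C[t]]$ and $k[C[s]]$. By \rn{substc} with the context $\hole$, it relates $C[t]$ and $C[s]$. By Lemma~\ref{lem:sound}, one of these closed programs terminates exactly when the other does.

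Conversely, let $t$ and $s$ be contextually equivalent, with free variables among $\vec x$, and let $\rho$ be a valuation. By Lemma~\ref{lem:define}, the atoms $\rho(k)$ and $\rho(\vec x)$ are equivalent to a plain closed $E$ and plain closed values $\vec v$. Put $C=E[(\lambda\vec x.\hole)\,\vec v]$. Then $C[t]$ reduces to $E[t\{\vec v/\vec x\}]$. By Lemma~\ref{lem:replace}, it therefore terminates exactly when $(k[t])\rho$ does. The same holds for $s$. So $\emptyset\vdash k[t]\simeq k[s]$, and $t\approx s$ by Lemma~\ref{lem:complete}.
\end{proof}

\section{Conclusion}\label{s:concl}

For the pure call-by-value $\lambda$-calculus and for call/cc with abort, normal-form bisimulation up to context can be made complete without giving up any of the proofs that the technique of~\cite{BLP19} provides. Recording the decisions of unknown functions gives completeness, and the measure of Section~\ref{s:ranks} keeps the up-to technique sound. Bisimulations are in general infinite, and the theorem does not provide a decision procedure. Unlike the proofs of~\cite{BLP19}, ours have not been mechanized.

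We do not treat the third calculus of~\cite{BLP19}, with shift and reset. There a tester can place a delimiter around a call, and pass a value of its own from the inside of that delimiter to the outside. The ranks of its arguments do not bound the rank of this value, so the induction of Lemma~\ref{lem:closures} does not apply as it stands. Extending the measure to delimited control is a natural next step.

\end{document}
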